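\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, cite}
\numberwithin{equation}{section}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of threshold scattering]{A short proof of threshold scattering for the focusing NLS with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Miao, Murphy, and Zheng on scattering at the mass-energy threshold for the $3d$ focusing cubic NLS with a repulsive short-range or inverse-square potential. The proof uses no modulation analysis, no profile decomposition, and no earlier scattering or classification theorem. The main ingredient is a lower bound for the truncated virial functional, obtained by applying the sharp Gagliardo--Nirenberg inequality to a deformation of the solution.
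\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of solutions $u:\R\times\R^3\to\C$ to
\begin{equation}\label{nls}\tag{$\text{NLS}_V$}
i\partial_t u = H_Vu - |u|^2u,\qquad H_V=-\Delta+V.
\end{equation}
Two classes of potentials are allowed.
\begin{itemize}
\item[(i)] Short-range potentials, which satisfy
\begin{gather}
V\in L^{\frac32}\qtq{and} x\cdot\nabla V\in L^{\frac32},\label{V1}\\
V\geq0,\quad x\cdot\nabla V\leq 0,\qtq{and} V\not\equiv0.\label{V2}
\end{gather}
\item[(ii)] The inverse-square potentials
\begin{equation}\label{V3}
V(x)=a|x|^{-2},\qquad a>0.
\end{equation}
\end{itemize}
The flow conserves the mass and the energy,
\[
M(u)=\tfrac12\|u\|_{L^2}^2\qtq{and}E_V(u)=\tfrac12\|u\|_{\dot H_V^1}^2-\tfrac14\|u\|_{L^4}^4,
\]
where $\|u\|_{\dot H_V^1}^2=\int|\nabla u|^2+V|u|^2\,dx$. A global solution \emph{scatters} if there are $u_\pm\in H^1$ with
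\[
\lim_{t\to\pm\infty}\|u(t)-e^{-itH_V}u_\pm\|_{H^1}=0.
\]

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. It gives the standing wave $e^{it}Q$ for the free equation $(\text{NLS}_0)$, and it determines the scattering threshold both with and without the potential. Our goal is a new proof of the following result.

\begin{theorem}[Threshold scattering]\label{T}
Let $V$ satisfy \eqref{V1}--\eqref{V2} or \eqref{V3}. If $u_0\in H^1(\R^3)$ obeys
\begin{equation}\label{threshold}
M(u_0)E_V(u_0)\leq M(Q)E_0(Q)\qtq{and}\|u_0\|_{L^2}\|u_0\|_{\dot H_V^1}<\|Q\|_{L^2}\|Q\|_{\dot H^1},
\end{equation}
then the solution to \eqref{nls} with data $u_0$ is global, belongs to $L_{t,x}^5(\R\times\R^3)$, and scatters.
\end{theorem}

With strict inequality in the first condition, this is due to Hong \cite{Hong} in case (i) and to Killip, Murphy, Visan, and Zheng \cite{KMVZ} in case (ii); for $V\equiv0$, see \cite{HR, DHR}. The case of equality is the main theorem of Miao, Murphy, and Zheng \cite{MMZ}. In case (i), the works \cite{Hong, MMZ} impose in addition a Kato-class condition on $V$, which we will not need. The hypothesis $V\not\equiv 0$ is implicit in \cite{MMZ} and is necessary, since Duyckaerts and Roudenko \cite{DR} constructed a solution to $(\text{NLS}_0)$ that obeys \eqref{threshold} and converges to the standing wave.

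The proof in \cite{MMZ} is modeled on the treatment of the obstacle problem by Duyckaerts, Landoulsi, and Roudenko \cite{DLR}, which goes back to \cite{DM, DR}. It combines four ingredients: the sub-threshold theorem, linear and nonlinear profile decompositions, the classification of free threshold solutions in \cite{DR}, and a modulation analysis based on the spectral theory of the linearization around $Q$. This scheme has since been carried over to other models; see e.g. \cite{AI, MSYZ}. For a class of radial potentials, Dinh \cite{Dinh} avoided concentration-compactness by the method of \cite{DodM}, but at the threshold his result leaves open the possibility that the solution approaches translates of $Q$ along a sequence of times.

The proof below uses none of these four ingredients, and it treats (i) and (ii) together. Apart from textbook real analysis, we quote only Strichartz estimates, local well-posedness, the virial identity, and the sharp Gagliardo--Nirenberg inequality with its cases of equality. The sub-threshold theorem is reproved along the way.

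We follow the compactness and rigidity strategy of Kenig and Merle \cite{KM}. For compactness, we work with $H^1$-bounded solutions but measure all errors at the level of $L^2$, so that no derivative ever falls on the nonlinearity or the potential. As in the dichotomy argument of Lions \cite{Lions}, we split the data into just two pieces: one weak limit and a remainder. The remainder is controlled by induction on $M+E$, carried out for \eqref{nls} and $(\text{NLS}_0)$ simultaneously. A limit that escapes to spatial infinity is evolved by the free equation, as in \cite{KVZ, Hong, KMVZ}. The Galilean argument of \cite{DHR} then shows that such a limit has zero momentum. This elementary fact takes the place of the classification theorem of \cite{DR}.

For rigidity, normalize $M(u)=M(Q)$ and let $\delta=\|\nabla Q\|_{L^2}-\|\nabla u\|_{L^2}$. Let $Y_R(t)$ be the variance of $u(t)$, truncated at radius $R$. We show that
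\begin{equation}\label{intro-chain}
\ddot Y_R\gtrsim\delta\gtrsim R^{-1}|\dot Y_R|
\end{equation}
as long as $u$ is concentrated in $\{|x|\leq R\}$. The zero momentum property gives $\dot Y_R=o(R)$ uniformly in time, and so \eqref{intro-chain} shows that $Y_R$ can change only by $o(R^2)$. Thus $u$ never leaves the ball, $\delta$ is integrable in time, and $u$ approaches a fixed copy of $Q$ along a sequence of times. That copy has positive potential energy, which \eqref{threshold} does not allow.

The idea that the virial identity controls $\int\delta\,dt$, while $\delta$ controls the motion of the solution, is taken from \cite{DM, DR, DLR, MMZ}. The difficulty is that $\delta$ may be arbitrarily small, so the error from truncating the virial identity must be bounded by a small multiple of $\delta$ itself. Those works achieve this by modulation. We use instead that the deficit in the Gagliardo--Nirenberg inequality is nonnegative and of size $\mathcal{O}(\delta^2)$. Its derivative along any reasonable mass-preserving deformation is therefore $\mathcal{O}(\delta)$. Deforming the phase gives the second inequality in \eqref{intro-chain}; this is an argument of Banica \cite{Banica}, which was adapted to the present nonlinearity in \cite{DR}. Deforming the spatial variable by a truncated dilation gives the first. We are not aware of an earlier use of this second deformation in threshold problems, and it is the main point of the paper.

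The paper is arranged as follows:
\begin{itemize}
\item Section~\ref{S:prelim} collects the local theory, the variational facts, and the virial identity.
\item In Section~\ref{S:compact}, we set up the induction and show that minimal nonscattering solutions are compact modulo translations.
\item In Section~\ref{S:impossible}, we exclude such solutions and prove Theorem~\ref{T}, assuming the estimates behind \eqref{intro-chain}.
\item In Section~\ref{S:deformation}, we prove those estimates.
\end{itemize}

\section{Preliminaries}\label{S:prelim}

Fix $V$ as in Theorem~\ref{T}. The letter $W$ always stands for either $0$ or $V$, and implicit constants may depend on $V$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $L^{p,q}$ for the Lorentz spaces. For a time interval $I$, we set
\[
S(I)=L_t^{\frac83}L_x^4(I\times\R^3)\qtq{and}N(I)=\bigl(L_t^{\frac85}L_x^{\frac43}+L_t^2L_x^{\frac65,2}\bigr)(I\times\R^3).
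\]

In both cases (i) and (ii), we have $V\in L^{\frac32,\infty}$, and $V(\cdot+x_n)\to0$ in $L^{\frac32}_{\text{loc}}$ whenever $|x_n|\to\infty$. By H\"older's inequality and the embedding $H^1\subset L^{6,2}$,
\[
\|Vf\|_{L^{\frac65,2}}\lesssim\|f\|_{L^{6,2}}\qtq{and}\int V|f|^2\,dx\lesssim\|f\|_{L^{6,2}}^2\lesssim\|f\|_{H^1}^2,
\]
and the same bounds hold for translates of $V$. Approximating by test functions, we deduce that if $|x_n|\to\infty$, $\phi\in H^1$, and $v\in L_t^2L_x^{6,2}(I\times\R^3)$, then
\begin{equation}\label{far}
\int V(x+x_n)|\phi(x)|^2\,dx\to0\qtq{and}\|V(\cdot+x_n)v\|_{N(I)}\to0.
\end{equation}

\subsection{Local theory} We need Strichartz estimates only at the level of $L^2$.

\begin{proposition}[Strichartz estimates]\label{P:Strichartz}
Let $2\leq r\leq6$ and $\frac2q+\frac3r=\frac32$. If $(i\partial_t-H_W)u=F$ on an interval $I\ni t_0$, then
\[
\|u\|_{L_t^qL_x^r(I\times\R^3)}\lesssim\|u\|_{L_t^qL_x^{r,2}(I\times\R^3)}\lesssim\|u(t_0)\|_2+\|F\|_{N(I)}.
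\]
\end{proposition}

For $W=0$ and $W=a|x|^{-2}$, see \cite[Theorem~2.11]{BM}, which builds on \cite{KT, BPST}. For $0\leq W\in L^{\frac32}$, see \cite[Lemma~1.3, Theorem~1.12, and Remark~1.13]{Miz}.

\begin{proposition}[Well-posedness]\label{P:LWP}
For each $u_0\in H^1$, there is a unique maximal solution $u\in C_tH_x^1\cap C_t^1H_x^{-1}$ to $(\text{NLS}_W)$ with $u(0)=u_0$. It conserves $M$ and $E_W$, and it is global if it stays bounded in $H^1$.
\end{proposition}

See \cite{Hong, KMVZ}. For all of our potentials this also follows from the abstract theory in \cite[Section~3.7]{Cazenave} or \cite{OSY}, with uniqueness supplied by Proposition~\ref{P:Strichartz}.

The basic nonlinear estimate is the following case of H\"older's inequality:
\begin{equation}\label{Holder}
\|\,|f|^2g\|_{L_t^{\frac85}L_x^{\frac43}}\leq\|f\|_{L_t^8L_x^4}^2\|g\|_{S}\leq\|f\|_{L_t^\infty L_x^4}^{\frac43}\|f\|_{S}^{\frac23}\|g\|_{S}.
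\end{equation}

\begin{lemma}[Small $L^4$ norm]\label{L:small}
There exist $\eps_0,C_0>0$ with the following property. If $u$ solves $(\text{NLS}_W)$ on $I$, with $\|u(t)\|_2\leq\|Q\|_2$ and $\|u(t)\|_4\leq\eps_0$ for all $t\in I$, then $\|u\|_{S(I)}\leq C_0$.
\end{lemma}

\begin{proof}
On any compact subinterval, Proposition~\ref{P:Strichartz} and \eqref{Holder} give $\|u\|_S\lesssim1+\eps_0^{4/3}\|u\|_S^{5/3}$. A continuity argument finishes the proof.
\end{proof}

\begin{lemma}[Stability]\label{L:stab}
Let $u_n,\tilde u_n\in C(I;H^1)$ be bounded in $L_t^\infty H_x^1$, with $\tilde u_n$ also bounded in $S(I)$. Suppose that $u_n$ solves $(\text{NLS}_W)$ and that
\[
(i\partial_t-H_W)\tilde u_n+|\tilde u_n|^2\tilde u_n=e_n.
\]
If $\|u_n(t_n)-\tilde u_n(t_n)\|_2+\|e_n\|_{N(I)}\to0$ for some $t_n\in I$, then $u_n-\tilde u_n\to0$ in $L_t^\infty L_x^2\cap S(I)$.
\end{lemma}

\begin{proof}
Let $d_n=u_n-\tilde u_n$. The difference of the nonlinearities is $\mathcal{O}(|\tilde u_n|^2|d_n|+|d_n|^3)$. Thus for $t_0\in I'\subset I$, Proposition~\ref{P:Strichartz} and \eqref{Holder} give
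\[
\|d_n\|_{L_t^\infty L_x^2\cap S(I')}\lesssim\|d_n(t_0)\|_2+\|e_n\|_{N(I)}+\bigl(\|\tilde u_n\|_{S(I')}^{\frac23}+\|d_n\|_{S(I')}^{\frac23}\bigr)\|d_n\|_{S(I')}.
\]
Divide $I$ into a bounded number of intervals on which $\|\tilde u_n\|_S$ is small. Starting from $t_n$, apply a continuity argument on each of them in turn.
\end{proof}

\subsection{Concentration-compactness} The following standard fact (cf. \cite{Lions}) is all that we require.

\begin{lemma}\label{L:Lions}
Let $f_n$ be bounded in $H^1$, with $\inf_n\|f_n\|_4>0$. Along a subsequence, $f_n(\cdot+x_n)\rightharpoonup\phi\neq0$ in $H^1$, where either $x_n\equiv0$ or $|x_n|\to\infty$.
\end{lemma}

\begin{proof}
Summing the Sobolev inequality over unit cubes gives
\[
\|f\|_4^4\lesssim\|f\|_{H^1}^2\sup_{y\in\R^3}\|f\|_{L^4(|x-y|\leq1)}^2.
\]
Rellich's theorem then provides translations with a nonzero weak limit. If they have a convergent subsequence, we may replace them by zero.
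\end{proof}

\subsection{Variational analysis} Let $\kappa=\|\nabla Q\|_2$. The Pohozaev identities give $\|Q\|_4^4=\frac43\kappa^2$ and $E_0(Q)=\frac16\kappa^2$. The sharp Gagliardo--Nirenberg inequality \cite{Weinstein, Kwong} states that
\begin{equation}\label{GN}
\|f\|_4^4\leq\frac{4}{3\kappa}\,\frac{\|f\|_2}{\|Q\|_2}\,\|\nabla f\|_2^3,
\end{equation}
with equality only for $f=\alpha Q(\beta(\cdot-y))$, where $\alpha\in\C$, $\beta>0$, and $y\in\R^3$. We define
\[
\delta(f)=\kappa-\|\nabla f\|_2\qtq{and}D(f)=\tfrac4{3\kappa}\|\nabla f\|_2^3-\|f\|_4^4.
\]
Then \eqref{GN} implies
\begin{align}
D(f)&\geq0&&\text{if }\|f\|_2\leq\|Q\|_2,\label{D-pos}\\
E_W(f)&\geq\tfrac16\|\nabla f\|_2^2&&\text{if }\|f\|_2\leq\|Q\|_2\text{ and }\|\nabla f\|_2\leq\kappa.\label{E-pos}
\end{align}
We will work in the sets
\[
\A_W=\{f\in H^1:\|f\|_2\leq\|Q\|_2,\ \|\nabla f\|_2\leq\kappa,\ E_W(f)\leq E_0(Q)\}.
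\]
These are closed and bounded in $H^1$, and $\A_V\subset\A_0$.

\begin{lemma}\label{L:var}
Let $f\in\A_W$. Then
\begin{equation}\label{deficit}
D(f)+2\int W|f|^2\,dx\leq2\delta(f)^2.
\end{equation}
If $\delta(f)=0$, then $W=0$ and $f=e^{i\theta}Q(\cdot-y)$ for some $\theta\in\R$ and $y\in\R^3$. The solution to $(\text{NLS}_W)$ with data $f$ is global and remains in $\A_W$.
\end{lemma}

\begin{proof}
Expanding the right-hand side, one checks that
\[
E_W(f)-E_0(Q)=\tfrac14D(f)+\tfrac12\int W|f|^2\,dx-\frac{\kappa+2\|\nabla f\|_2}{6\kappa}\,\delta(f)^2.
\]
This gives \eqref{deficit}. If $\delta(f)=0$, then $D(f)=\int W|f|^2\,dx=0$. Hence $\|f\|_2=\|Q\|_2$ and equality holds in \eqref{GN}, so that $f=e^{i\theta}Q(\cdot-y)$. As $Q>0$, this forces $W=0$.

By the conservation laws, a solution can leave $\A_W$ only by passing through $\delta=0$. It is then a standing wave by uniqueness, and so it does not leave.
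\end{proof}

\subsection{Virial identities} If $u$ solves $(\text{NLS}_W)$ and $\psi$ is smooth, real-valued, and bounded together with its derivatives, then
\begin{equation}\label{local-mass}
\frac{d}{dt}\int\psi|u|^2\,dx=2\Im\int\bar u\,\nabla u\cdot\nabla\psi\,dx.
\end{equation}
Fix a smooth radial function $w$ that is nondecreasing in $|x|$, equals $\frac12|x|^2$ for $|x|\leq1$, and equals a constant $w(\infty)$ for $|x|\geq2$. For $R\geq1$, let $w_R(x)=R^2w(x/R)$ and define (summing over repeated indices)
\begin{align*}
P_R[f]&=2\Im\int\bar f\,\nabla f\cdot\nabla w_R\,dx,\\
F_R[f]&=\int4\Re(\partial_j\bar f\,\partial_kf)\,\partial_{jk}w_R-|f|^2\Delta\Delta w_R-|f|^4\Delta w_R\,dx.
\end{align*}
Let $Y_R(t)=\int w_R|u(t)|^2\,dx$. The standard virial identity (see e.g. \cite{Hong, KMVZ}) reads
\[
\ddot Y_R=F_R[u]-2\int|u|^2\,\nabla W\cdot\nabla w_R\,dx.
\]
Here $\nabla w_R(x)$ is a bounded nonnegative multiple of $x$, while $x\cdot\nabla W\leq0$ defines a bounded form on $H^1$. Therefore
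\begin{equation}\label{virial}
\dot Y_R=P_R[u]\qtq{and}\ddot Y_R\geq F_R[u].
\end{equation}

\section{Compactness for nonscattering solutions}\label{S:compact}

We induct on the action $J_W=M+E_W$. By \eqref{E-pos},
\begin{equation}\label{J-pos}
\tfrac16\|f\|_{H^1}^2\leq J_W(f)\leq J_0(Q)\qtq{for}f\in\A_W.
\end{equation}
For $s\geq0$, let $L(s)$ be the supremum of $\|u\|_{S(\R)}$ over both choices of $W$ and all solutions to $(\text{NLS}_W)$ with $u(0)\in\A_W$ and $J_W(u)\leq s$. Define
\[
J_c=\sup\{s\geq0:L(s)<\infty\}.
\]
We have $L(0)=0$, while the standing wave shows that $L(J_0(Q))=\infty$. Thus $0\leq J_c\leq J_0(Q)$. We call a solution $u$ to $(\text{NLS}_W)$ \emph{critical} if
\[
u(0)\in\A_W,\quad J_W(u)\leq J_c,\qtq{and}\|u\|_{S([0,\infty))}=\infty.
\]

\subsection{Removing one profile} The next lemma says that, up to the level $J_c$, any nonzero weak limit of the data controls the whole solution.

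\begin{lemma}\label{L:profile}
Let $u_n$ solve $(\text{NLS}_W)$ with $u_n(0)\in\A_W$ and $\limsup J_W(u_n)\leq J_c$. Suppose that
\[
u_n(0,\cdot+x_n)\rightharpoonup\phi\neq0\qtq{in}H^1,
\]
where $x_n\equiv0$ or $|x_n|\to\infty$. Set $W_\infty=W$ in the first case and $W_\infty=0$ in the second. Let $v$ solve $(\text{NLS}_{W_\infty})$ with $v(0)=\phi$. Then:
\begin{itemize}
\item[(a)] $\phi\in\A_{W_\infty}$ and $J_{W_\infty}(\phi)\leq J_c$. If equality holds, then $u_n(0,\cdot+x_n)\to\phi$ strongly in $H^1$.
\item[(b)] If $I\ni0$ is an interval and $\|v\|_{S(I)}<\infty$, then $\limsup\|u_n\|_{S(I)}<\infty$.
\item[(c)] $u_n(t,\cdot+x_n)\rightharpoonup v(t)$ in $H^1$ for every $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r_n=u_n(0)-\phi(\cdot-x_n)$. Weak convergence, the Brezis--Lieb lemma \cite{BL}, and \eqref{far} give
\begin{align*}
\|u_n(0)\|_2^2&=\|\phi\|_2^2+\|r_n\|_2^2+o(1),\\
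\|\nabla u_n(0)\|_2^2&=\|\nabla\phi\|_2^2+\|\nabla r_n\|_2^2+o(1),\\
E_W(u_n)&=E_{W_\infty}(\phi)+E_W(r_n)+o(1).
\end{align*}
As $\phi\neq0$, the first two lines show that \eqref{E-pos} applies to $\phi$ and, for large $n$, to $r_n$. Thus $E_{W_\infty}(\phi)>0$ and $E_W(r_n)\geq0$. It follows that $\phi\in\A_{W_\infty}$, that $r_n\in\A_W$ for large $n$, and that
\[
\limsup_{n\to\infty}J_W(r_n)\leq J_c-J_{W_\infty}(\phi)<J_c.
\]
Together with \eqref{J-pos}, this proves (a). By the definition of $J_c$, it also shows that for large $n$ the solutions $z_n$ to $(\text{NLS}_W)$ with $z_n(0)=r_n$ are uniformly bounded in $S(\R)$.

We claim that
\begin{equation}\label{z-local}
z_n(t,\cdot+x_n)\to0\qtq{in}L^4_{\text{loc}}\qtq{for each}t\in\R.
\end{equation}
Let $\chi\in C_c^\infty$ be nonnegative and equal to $1$ on the unit ball. By \eqref{local-mass}, for $\rho\geq1$,
\[
\int\chi(\tfrac x\rho)|z_n(t,x+x_n)|^2\,dx\leq\int\chi(\tfrac x\rho)|r_n(x+x_n)|^2\,dx+\frac{C|t|}{\rho}.
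\]
The integral on the right tends to zero by Rellich's theorem. Sending $n\to\infty$ and then $\rho\to\infty$ gives convergence in $L^2_{\text{loc}}$. Interpolation with the $H^1$ bound yields \eqref{z-local}.

Now suppose $\|v\|_{S(I)}<\infty$. Set $v_n(t,x)=v(t,x-x_n)$ and $\tilde u_n=v_n+z_n$. Then $\tilde u_n(0)=u_n(0)$, and the error in Lemma~\ref{L:stab} is
\[
e_n=(W_\infty-W)v_n+\mathcal{O}\bigl(|v_nz_n|\,(|v_n|+|z_n|)\bigr).
\]
By Proposition~\ref{P:Strichartz} and \eqref{Holder}, $v\in L_t^2L_x^{6,2}(I\times\R^3)$. So the first term either vanishes or tends to zero in $N(I)$ by \eqref{far}. The $N(I)$ norm of the second term is bounded by a multiple of
\[
\|v_nz_n\|_{L_t^{\frac83}L_x^2}\bigl(\|v_n\|_{L_{t,x}^4}+\|z_n\|_{L_{t,x}^4}\bigr).
\]
The last factor is bounded, because $v_n$ and $z_n$ are bounded in $S(I)\cap L_t^\infty L_x^4$. The first factor tends to zero by dominated convergence: $\|v_n(t)z_n(t)\|_2\to0$ for each $t$ by \eqref{z-local}, and $\|v_n(t)z_n(t)\|_2\lesssim\|v(t)\|_4\in L_t^{8/3}(I)$.

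Lemma~\ref{L:stab} now gives $u_n-v_n-z_n\to0$ in $L_t^\infty L_x^2\cap S(I)$, which proves (b). Since $\|v\|_{S(I)}<\infty$ for every bounded $I$, this convergence and \eqref{z-local} also prove (c).
\end{proof}

\subsection{Critical solutions}

\begin{proposition}[Existence]\label{P:exist}
There is a critical solution for at least one $W\in\{0,V\}$.
\end{proposition}

\begin{proof}
As $L(J_c+\frac1n)=\infty$, we can find $W$ and solutions $u_n$ to $(\text{NLS}_W)$ with
\[
u_n(0)\in\A_W,\quad\limsup J_W(u_n)\leq J_c,\qtq{and}\|u_n\|_{S(\R)}\to\infty.
\]
By Lemma~\ref{L:small} and time translation, we may assume $\|u_n(0)\|_4\geq\eps_0$. Lemmas~\ref{L:Lions} and~\ref{L:profile} yield a solution $v$ with $v(0)\in\A_{W_\infty}$, $J_{W_\infty}(v)\leq J_c$, and $\|v\|_{S(\R)}=\infty$. Either $v(t)$ or $\bar v(-t)$ is critical.
\end{proof}

\begin{proposition}[Compactness]\label{P:compact}
Let $u$ be a critical solution to $(\text{NLS}_W)$. Then $\inf_{t\geq0}\|u(t)\|_4>0$. Moreover, every sequence $t_n\geq0$ has a subsequence along which
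\[
u(t_n,\cdot+x_n)\to\phi\qtq{strongly in}H^1,
\]
where either $x_n\equiv0$, or else
\begin{equation}\label{zero-momentum}
|x_n|\to\infty\qtq{and}\Im\int\bar\phi\,\nabla\phi\,dx=0.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We prove the second claim for sequences with $\inf_n\|u(t_n)\|_4>0$. Apply Lemmas~\ref{L:Lions} and~\ref{L:profile} to $u_n=u(t_n+\cdot)$. Since $\|u_n\|_{S([0,\infty))}=\infty$, part (b) gives
\begin{equation}\label{v-infinite}
\|v\|_{S([0,\infty))}=\infty.
\end{equation}
The definition of $J_c$ then forces $J_{W_\infty}(\phi)=J_c$, and so the convergence is strong by part (a).

Suppose $|x_n|\to\infty$, so that $W_\infty=0$. Let $\xi=\|\phi\|_2^{-2}\Im\int\bar\phi\,\nabla\phi\,dx$. Then
\[
\|\nabla(e^{-ix\cdot\xi}\phi)\|_2^2=\|\nabla\phi\|_2^2-|\xi|^2\|\phi\|_2^2.
\]
If $\xi\neq0$, then $e^{-ix\cdot\xi}\phi$ belongs to $\A_0$ and has action less than $J_c$. The corresponding solution $e^{-ix\cdot\xi-it|\xi|^2}v(t,x+2t\xi)$ to $(\text{NLS}_0)$ therefore lies in $S(\R)$, contradicting \eqref{v-infinite}.

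\emph{Step 2.} It remains to prove the first claim. Suppose that $\|u(s_n)\|_4\to0$ for some $s_n\geq0$. Let $t_n$ be the last time in $[0,s_n]$ at which
\[
\|u(t)\|_4\geq\min\{\eps_0,\|u(0)\|_4\}.
\]
Step 1 applies to $t_n$ and provides $x_n$ and $v$. We may assume that $s_n-t_n\to\sigma\in[0,\infty]$.

If $\sigma=\infty$, then Lemma~\ref{L:profile}(c) gives $\|v(t)\|_4\leq\eps_0$ for all $t>0$. By Lemma~\ref{L:small}, this contradicts \eqref{v-infinite}. If $\sigma<\infty$, then Lemma~\ref{L:profile}(c) and the boundedness of $\partial_tu$ in $H^{-1}$ give $u(s_n,\cdot+x_n)\rightharpoonup v(\sigma)$. Hence $v(\sigma)=0$, which again contradicts \eqref{v-infinite}.
\end{proof}

\section{Impossibility of compact solutions}\label{S:impossible}

The following proposition takes the place of the modulation analysis. It concerns a single function rather than a solution, and we prove it in Section~\ref{S:deformation}. We write
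\[
T_R[f]=\int_{|x|>R}|\nabla f|^2+|f|^2+|f|^4\,dx.
\]

\begin{proposition}[Virial bounds]\label{P:virial}
For each $\mu>0$, there exist $C,c,\eps>0$ such that for all $R\geq1$ and all $f\in\A_0$ with $\|\nabla f\|_2\geq\mu$,
\begin{align}
|P_R[f]|&\leq CR\,\delta(f),\label{P-bound}\\
F_R[f]&\geq c\,\delta(f)\qtq{provided}T_R[f]\leq\eps.\label{F-bound}
\end{align}
\end{proposition}

\subsection{Rigidity} Let $u$ be a critical solution to $(\text{NLS}_W)$. Write $m=\|u(0)\|_2^2$ and $\delta(t)=\delta(u(t))$. By Proposition~\ref{P:compact} and \eqref{GN}, we have $\mu:=\inf_{t\geq0}\|\nabla u(t)\|_2>0$. Let $C,c,\eps$ be the corresponding constants in Proposition~\ref{P:virial}.

\begin{lemma}\label{L:large-R}
We have
\begin{equation}\label{little-o}
\sup_{t\geq0}|\dot Y_R(t)|=o(R)\qtq{as}R\to\infty.
\end{equation}
Furthermore, for all large $R$ and all $t\geq0$,
\begin{equation}\label{inside}
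Y_R(t)\leq\tfrac18mR^2\implies T_R[u(t)]\leq\eps.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to check both claims along a subsequence of any given $t_n\geq0$ and $R_n\to\infty$. Take $x_n$ and $\phi$ from Proposition~\ref{P:compact}, and assume that $x_n/R_n\to\zeta\in\R^3\cup\{\infty\}$. With the convention $\nabla w(\infty)=0$, strong convergence in $H^1$ and dominated convergence give
\[
\frac{Y_{R_n}(t_n)}{R_n^2}\to m\,w(\zeta)\qtq{and}\frac{\dot Y_{R_n}(t_n)}{R_n}\to2\nabla w(\zeta)\cdot\Im\int\bar\phi\,\nabla\phi\,dx.
\]
The second limit vanishes, since either $\zeta=0$ or \eqref{zero-momentum} holds. This proves \eqref{little-o}.

If $Y_{R_n}(t_n)\leq\frac18mR_n^2$ for all $n$, then $w(\zeta)\leq\frac18$, that is, $|\zeta|\leq\frac12$. For large $n$, the region $\{|x|>R_n\}$ is then contained in $\{|x-x_n|>\frac14R_n\}$. Thus $T_{R_n}[u(t_n)]\to0$, which proves \eqref{inside}.
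\end{proof}

\begin{proposition}[Rigidity]\label{P:rigid}
If $(\text{NLS}_W)$ has a critical solution, then $W=0$ and $J_c=J_0(Q)$.
\end{proposition}

\begin{proof}
By dominated convergence, $Y_R(0)=o(R^2)$. Using Lemma~\ref{L:large-R}, we may therefore fix $R$ so large that \eqref{inside} holds and
\[
Y_R(0)+\frac{2CR}{c}\sup_{t\geq0}|\dot Y_R(t)|<\tfrac18mR^2.
\]
Suppose that $Y_R\leq\frac18mR^2$ on an interval $[0,t_1]$. By \eqref{virial} and Proposition~\ref{P:virial}, we have $\ddot Y_R\geq c\delta$ and $|\dot Y_R|\leq CR\delta$ there. Hence
\begin{equation}\label{int-delta}
\int_0^{t_1}\delta(t)\,dt\leq\frac2c\sup_{t\geq0}|\dot Y_R(t)|,
\end{equation}
and so
\[
Y_R(t_1)\leq Y_R(0)+CR\int_0^{t_1}\delta(t)\,dt<\tfrac18mR^2.
\]
By continuity, $Y_R<\frac18mR^2$ on all of $[0,\infty)$, and \eqref{int-delta} holds for every $t_1$.

In particular, $\delta(t_n)\to0$ along some sequence $t_n$, to which we apply Proposition~\ref{P:compact}. If $|x_n|\to\infty$, then $Y_R(t_n)\to mR^2w(\infty)\geq\frac12mR^2$, which is impossible. Thus $u(t_n)\to\phi$ in $H^1$, where $\phi\in\A_W$ and $\delta(\phi)=0$. By Lemma~\ref{L:var}, $W=0$ and $\phi=e^{i\theta}Q(\cdot-y)$. Finally, $J_0(Q)=J_0(u)\leq J_c\leq J_0(Q)$.
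\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{T}]
We may assume $u_0\neq0$. The rescaling
\[
u\mapsto\lambda u(\lambda^2t,\lambda x),\qquad V\mapsto\lambda^2V(\lambda x)
\]
preserves the hypotheses and the conclusion, so we may also assume $M(u_0)=M(Q)$. Then $u_0\in\A_V$, and $u$ is global by Lemma~\ref{L:var}.

Propositions~\ref{P:exist} and~\ref{P:rigid} show that $J_c=J_0(Q)$, so that $J_V(u)\leq J_c$. As $V\not\equiv0$, Proposition~\ref{P:rigid} shows that neither $u(t)$ nor $\bar u(-t)$ is critical. Hence $u\in S(\R)$. By Proposition~\ref{P:Strichartz} and \eqref{Holder}, $u\in L_t^{20/9}L_x^5$. Since also $u\in L_t^\infty L_x^5$, we obtain $u\in L_{t,x}^5(\R\times\R^3)$.

Scattering is a standard consequence. We include an energy argument, in the spirit of \cite{GV}, that needs no further estimates. Consider $t\to\infty$; the other direction is the same. By Proposition~\ref{P:Strichartz} and \eqref{Holder}, $e^{itH_V}u(t)$ converges to some $u_+$ in $L^2$, and hence weakly in $H^1$. As $u$ is Lipschitz in $H^{-1}$ and bounded in $H^1$, it is uniformly continuous in $L^4$. Thus $u\in S(\R)$ implies $\|u(t)\|_4\to0$, and so
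\[
\|u_+\|_{\dot H_V^1}^2\leq\lim_{t\to\infty}\|e^{itH_V}u(t)\|_{\dot H_V^1}^2=2E_V(u)\leq\tfrac13\kappa^2.
\]
Strong convergence in $H^1$ will follow once we show that $2E_V(u)\leq\|u_+\|_{\dot H_V^1}^2$.

Let $u_n$ solve \eqref{nls} with $u_n(n)=e^{-inH_V}u_+$. By the last display, these data belong to $\A_V$, and $2E_V(u_n)\leq\|u_+\|_{\dot H_V^1}^2$. Lemma~\ref{L:stab}, with $\tilde u_n=u$ and $t_n=n$, shows that $u_n(0)\to u_0$ in $L^2$. The convergence therefore holds in $L^4$ and weakly in $H^1$ as well. Hence
\[
2E_V(u)\leq\liminf_{n\to\infty}2E_V(u_n)\leq\|u_+\|_{\dot H_V^1}^2.\qedhere
\]
\end{proof}

\section{Deformation analysis}\label{S:deformation}

It remains to prove Proposition~\ref{P:virial}. Fix $R\geq1$ and $f\in\A_0$ with $\|\nabla f\|_2\geq\mu$, and write $\delta=\delta(f)$. Implicit constants in this section depend only on $\mu$, $w$, and $Q$. We use only two facts about the deficit, both from Section~\ref{S:prelim}:
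\begin{equation}\label{two-facts}
D(f)\leq2\delta^2,\qtq{while}D(g)\geq0\qtq{whenever}\|g\|_2=\|f\|_2.
\end{equation}

\begin{proof}[Proof of \eqref{P-bound}]
Following \cite{Banica}, let $g=e^{i\lambda w_R}f$ with $\lambda\in\R$. Since $\|g\|_4=\|f\|_4$, the inequality $D(g)\geq0$ says that
\[
\|\nabla g\|_2^3\geq(1-\eta)\|\nabla f\|_2^3,\qtq{where}\eta=\frac{3\kappa D(f)}{4\|\nabla f\|_2^3}\in[0,1].
\]
As $(1-\eta)^{2/3}\geq1-\eta$, we obtain
\[
\lambda P_R[f]+\lambda^2\int|\nabla w_R|^2|f|^2\,dx=\|\nabla g\|_2^2-\|\nabla f\|_2^2\geq-\eta\|\nabla f\|_2^2\geq-\frac{3\kappa}{2\mu}\delta^2.
\]
This holds for all $\lambda$, so the discriminant is nonpositive. Since $|\nabla w_R|\lesssim R$, we conclude that $|P_R[f]|\lesssim R\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{F-bound}]
Suppose $T_R[f]\leq\eps$, where $\eps\in(0,1)$ will be chosen small.

\emph{Step 1: The deformation.} The derivatives of $w_R$ of each order at least two are bounded uniformly in $R\geq1$. Fix $\lambda_0\in(0,\frac12]$, depending only on $w$, so that the matrix $\lambda_0\nabla^2w_R$ has norm at most $\frac12$ everywhere. For $|\lambda|\leq\lambda_0$, the map $\Phi_\lambda(x)=x+\lambda\nabla w_R(x)$ is a diffeomorphism of $\R^3$ with symmetric Jacobian matrix $G_\lambda=I+\lambda\nabla^2w_R$. Define $f_\lambda\in H^1$ by
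\[
f_\lambda\circ\Phi_\lambda=(\det G_\lambda)^{-\frac12}f.
\]
Changing variables, we find that $\|f_\lambda\|_2=\|f\|_2$ and
\begin{align*}
A(\lambda)&:=(1+\lambda)^2\|\nabla f_\lambda\|_2^2=\int\bigl|(1+\lambda)G_\lambda^{-1}\bigl(\nabla f-\tfrac12f\,\nabla\log\det G_\lambda\bigr)\bigr|^2\,dx,\\
B(\lambda)&:=(1+\lambda)^3\|f_\lambda\|_4^4=\int(1+\lambda)^3(\det G_\lambda)^{-1}|f|^4\,dx.
\end{align*}
For $|x|\leq R$ we have $G_\lambda=(1+\lambda)I$, so both integrands are independent of $\lambda$ there. For $|x|>R$, their first two $\lambda$-derivatives are $\mathcal{O}(|\nabla f|^2+|f|^2+|f|^4)$. Therefore
\begin{equation}\label{AB}
|A'|+|A''|+|B'|+|B''|\lesssim\eps\qtq{on}[-\lambda_0,\lambda_0].
\end{equation}

At $\lambda=0$, we have $\partial_\lambda G_\lambda^{-1}=-\nabla^2w_R$ and $\partial_\lambda\log\det G_\lambda=\Delta w_R$. After one integration by parts, this gives
\begin{align*}
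A'(0)&=2\|\nabla f\|_2^2-2\int\Re(\partial_j\bar f\,\partial_kf)\,\partial_{jk}w_R\,dx+\tfrac12\int|f|^2\Delta\Delta w_R\,dx,\\
B'(0)&=3\|f\|_4^4-\int|f|^4\Delta w_R\,dx.
\end{align*}
Comparing with the definition of $F_R$, we see that
\begin{equation}\label{F-AB}
F_R[f]=4\|\nabla f\|_2^2-3\|f\|_4^4-2A'(0)+B'(0).
\end{equation}

\emph{Step 2: The deficit along the deformation.} Define
\[
h(\lambda)=(1+\lambda)^3D(f_\lambda)=\tfrac4{3\kappa}A(\lambda)^{\frac32}-B(\lambda).
\]
By \eqref{two-facts}, $h\geq0$ and $h(0)\leq2\delta^2$. For small $\eps$, the bound \eqref{AB} gives $\frac12\mu^2\leq A\leq2\kappa^2$, and hence $|h'|+|h''|\lesssim\eps$ on $[-\lambda_0,\lambda_0]$. We claim that
\begin{equation}\label{Glaeser}
|h'(0)|\lesssim\sqrt\eps\,\delta.
\end{equation}
This is the familiar bound for the derivative of a nonnegative function (cf. \cite{Glaeser}). If $\delta\geq\lambda_0\sqrt\eps$, it follows from $|h'(0)|\lesssim\eps$. If $\delta=0$, then $h$ has a minimum at zero and $h'(0)=0$. In the remaining case, we take $\lambda=\delta/\sqrt\eps\in(0,\lambda_0)$ in the Taylor expansion
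\[
0\leq h(\pm\lambda)\leq2\delta^2\pm\lambda h'(0)+\mathcal{O}(\eps\lambda^2).
\]

\emph{Step 3: The lower bound.} From the definitions of $D$, $h$, and $\delta$,
\begin{align*}
4\|\nabla f\|_2^2-3\|f\|_4^4&=\tfrac{4\delta}\kappa\|\nabla f\|_2^2+3D(f),\\
B'(0)&=2\bigl(1-\tfrac\delta\kappa\bigr)A'(0)-h'(0).
\end{align*}
Substituting into \eqref{F-AB} yields the identity
\[
F_R[f]=\tfrac\delta\kappa\bigl(4\|\nabla f\|_2^2-2A'(0)\bigr)+3D(f)-h'(0).
\]
By \eqref{two-facts}, \eqref{AB}, and \eqref{Glaeser}, we conclude that
\[
F_R[f]\geq\bigl(\tfrac{4\mu^2}\kappa-\mathcal{O}(\sqrt\eps)\bigr)\delta\geq\tfrac{2\mu^2}\kappa\,\delta
\]
once $\eps=\eps(\mu)$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AI} A. H. Ardila and T. Inui, \emph{Threshold scattering for the focusing NLS with a repulsive Dirac delta potential.} J. Differential Equations \textbf{313} (2022), 54--84.

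\bibitem{Banica} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain.} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3} (2004), 139--170.

\bibitem{BM} J.-M. Bouclet and H. Mizutani, \emph{Uniform resolvent and Strichartz estimates for Schr\"odinger equations with critical singularities.} Trans. Amer. Math. Soc. \textbf{370} (2018), 7293--7333. Numbering as in arXiv:1607.01187.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals.} Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{BPST} N. Burq, F. Planchon, J. Stalker, and A. S. Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger equations with the inverse-square potential.} J. Funct. Anal. \textbf{203} (2003), 519--549.

\bibitem{Cazenave} T. Cazenave, \emph{Semilinear Schr\"odinger equations.} Courant Lecture Notes in Mathematics \textbf{10}, American Mathematical Society, 2003.

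\bibitem{Dinh} V. D. Dinh, \emph{Non-radial scattering theory for nonlinear Schr\"odinger equations with potential.} NoDEA Nonlinear Differential Equations Appl. \textbf{28} (2021). arXiv:2001.01783.

\bibitem{DodM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS.} Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{DHR} T. Duyckaerts, J. Holmer, and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation.} Math. Res. Lett. \textbf{15} (2008), 1233--1250.

\bibitem{DLR} T. Duyckaerts, O. Landoulsi, and S. Roudenko, \emph{Threshold solutions in the focusing 3D cubic NLS equation outside a strictly convex obstacle.} J. Funct. Anal. \textbf{282} (2022), 109326.

\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS.} Geom. Funct. Anal. \textbf{18} (2009), 1787--1840.

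\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic Schr\"odinger equation.} Rev. Mat. Iberoam. \textbf{26} (2010), 1--56.

\bibitem{GV} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger equations.} J. Math. Pures Appl. \textbf{64} (1985), 363--401.

\bibitem{Glaeser} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable.} Ann. Inst. Fourier \textbf{13} (1963), 203--210.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation.} Comm. Math. Phys. \textbf{282} (2008), 435--467.

\bibitem{Hong} Y. Hong, \emph{Scattering for a nonlinear Schr\"odinger equation with a potential.} Commun. Pure Appl. Anal. \textbf{15} (2016), 1571--1601.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates.} Amer. J. Math. \textbf{120} (1998), 955--980.

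\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case.} Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{KMVZ} R. Killip, J. Murphy, M. Visan, and J. Zheng, \emph{The focusing cubic NLS with inverse-square potential in three space dimensions.} Differential Integral Equations \textbf{30} (2017), 161--206.

\bibitem{KVZ} R. Killip, M. Visan, and X. Zhang, \emph{The focusing cubic NLS on exterior domains in three dimensions.} Appl. Math. Res. Express (2016), no. 1, 146--180.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$.} Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, parts 1 and 2.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145 and 223--283.

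\bibitem{MSYZ} Z. Ma, Y. Song, K. Yang, and X. Zhang, \emph{Threshold scattering for the energy-critical NLS with a repulsive inverse-square potential.} Preprint arXiv:2604.15362.

\bibitem{MMZ} C. Miao, J. Murphy, and J. Zheng, \emph{Threshold scattering for the focusing NLS with a repulsive potential.} Indiana Univ. Math. J. \textbf{72} (2023), 409--453.

\bibitem{Miz} H. Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications.} Anal. PDE \textbf{13} (2020), 1333--1369. Numbering as in arXiv:1609.03253.

\bibitem{OSY} N. Okazawa, T. Suzuki, and T. Yokota, \emph{Energy methods for abstract nonlinear Schr\"odinger equations.} Evol. Equ. Control Theory \textbf{1} (2012), 337--354.

\bibitem{Weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates.} Comm. Math. Phys. \textbf{87} (1983), 567--576.

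\end{thebibliography}

\end{document}
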